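\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bT}{\mathbf T}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\artanh}{artanh}

\title{Optimal expanders in high genus unicellular maps and triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best expansion constant of an induced subgraph that contains a proportion $1-\eps$ of the edges of a uniform unicellular map. The result covers every genus tending to infinity and allows $\eps$ to depend on the size. In several regimes, including $\eps=0$, it gives the exact value of the constant. We also prove Louf's conjecture that high genus triangulations contain very large induced expanders with high probability, with an expansion constant that is asymptotically optimal as $\eps\to0$.
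\end{abstract}

\section{Introduction}

\paragraph{High genus maps}
A map is a surface obtained by gluing polygons. When the genus is proportional to the size, uniform random maps look hyperbolic. Their local limits and the order of their diameter were first found for \emph{unicellular} (one-face) maps \cite{ACCR,Ray}, using the bijection of \cite{CFF}, and later for triangulations \cite{BL,BCL}.

\paragraph{Large expanders: earlier work}
Let $h(G)$ be the Cheeger constant of a graph $G$ (see Section~\ref{sec_def}) and $e(G)$ its number of edges. We study
\[\kappa_\eps(G)=\max\{h(H): H\text{ is an induced subgraph of $G$ with } e(H)\ge(1-\eps)e(G)\}.\]
Let $\bU=\bU_{n,g}$ be a uniform rooted unicellular map of genus $g$ with $n$ edges, and $\bT=\bT_{n,g}$ a uniform rooted triangulation of genus $g$ with $3n$ edges.

For $g/n\to\theta\in(0,1/2)$ and fixed $\eps>0$, Louf \cite{Louf} proved that whp\footnote{That is, with probability tending to $1$ as $n\to\infty$.} $\kappa_\eps(\bU)$ exceeds an unspecified constant $\kappa(\eps,\theta)>0$. Following a question of Benjamini, he conjectured the same for $\bT$. Lions and Louf \cite{LL} recently found large expander subgraphs in $\bT$ and in its dual $\bT^*$ with probability at least $1-\eps$, and left the whp statement as a conjecture. Neither work determines the dependence of $\kappa$ on $\eps$ or on the genus. The Cheeger constant of $\bT$, normalised by numbers of vertices, was shown in \cite{BCL} to be of order $1/\log n$.

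\paragraph{The optimal constant for unicellular maps}
Throughout, $g=g_n\le n/2$ is any sequence tending to infinity and $\eps=\eps_n$ is any sequence in $[0,1/2]$. The map $\bU$ has $v=n+1-2g$ vertices. Define $\beta\in(0,1)$, $\lambda$ and $L$ by
\[\frac{1-\beta^2}{\beta}\artanh\beta=\frac v{n+1},\qquad \lambda=-\log(1-\beta^2),\qquad L=\log\min(1/\eps,\,g).\]
The parameter $\beta$ is that of the local limit \cite{ACCR}. One has $\lambda\sim3g/n$ if $g=o(n)$, and $\lambda\sim\log(n/v)$ if $v=o(n)$.

\begin{theorem}\label{thm_main}
There is a universal constant $C$ such that whp
\begin{equation}\label{eq_order}
C^{-1}\min(1,\lambda/L)\le\kappa_\eps(\bU)\le C\min(1,\lambda/L).
\end{equation}
Moreover,
\begin{equation}\label{eq_sharp}
\frac1{\kappa_\eps(\bU)}=\frac{2L-3\log L}{\lambda}+O_\P\Big(\frac ng\Big).
\end{equation}
In particular, $\kappa_\eps(\bU)=(1+o_\P(1))\frac{\lambda}{2L}$ whenever $L\to\infty$ and $L/\lambda\to\infty$.
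\end{theorem}

Often the optimum can be found exactly. Write $\Cat_k$ for the Catalan numbers and set
\[\rho_k=\frac{4\beta}{1+\beta}\Cat_{k-1}\Big(\frac{1-\beta^2}4\Big)^k,\qquad \nu_m=\sum_{k>m}\rho_k,\qquad \xi_m=\sum_{k>m}(k-m)\rho_k.\]

\begin{theorem}\label{thm_exact}
(a) Let $g/n\to\theta\in(0,1/2)$, and evaluate $\xi_m$ at the limit of $\beta$. For every $\eta\in(0,1)$ there is $m_0(\theta,\eta)$ such that, for fixed $m\ge m_0$ and fixed $\eps\in[\xi_m+\xi_m^{2-\eta},\xi_{m-1})$, whp
\[\kappa_\eps(\bU)=\frac1{2m-1}.\]
(b) Let $v=o(n)$ and $L/\lambda\to x<\infty$. If $x>2$ is not an integer, then whp $\kappa_\eps(\bU)=1/(2\lfloor x\rfloor-1)$. If $x<2$, then $\kappa_\eps(\bU)\ge\frac12-o_\P(1)$, and $\kappa_\eps(\bU)\to\frac12$ in probability provided $v\ge\log^{30}n$.
\end{theorem}

Since $\xi_m\le e^{-\lambda}\xi_{m-1}$, part (a) covers all small $\eps$ outside windows of vanishing relative length. In the window starting at $\xi_m$, monotonicity places $\kappa_\eps$ between $1/(2m+1)$ and $1/(2m-1)$.

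For the whole map, let $M$ be the number of vertices of the largest pendant tree of $\bU$.

\begin{theorem}\label{thm_cheeger}
Fix $\gamma>0$. Whp, either $M\ge2$ and $h(\bU)=1/(2M-1)$, or $M\le1$ and $h(\bU)\ge\frac12-\gamma$. If $v\ge\log^{30}n$, then $\P(M\le m)=e^{-n\nu_m}+o(1)$ uniformly in $m\ge0$.
\end{theorem}

\paragraph{The conjecture for triangulations}
For $\theta\in(0,1/2)$ let $\Lambda(\theta)=x(1+8x)^{-3/2}$, where $x\in(0,1/4)$ solves
\[\frac{x}{(1+8x)\sqrt{1-4x}}\log\frac{1+\sqrt{1-4x}}{1-\sqrt{1-4x}}=\frac{1-2\theta}6.\]
This is the parameter of the local limit \cite{BL}. It is smaller than $\Lambda(0):=1/(12\sqrt3)$, and we put $\mu=\log(\Lambda(0)/\Lambda(\theta))>0$.

\begin{theorem}\label{thm_tri}
Let $g/n\to\theta\in(0,1/2)$. For every $\eta>0$ there is $\eps_0(\theta,\eta)>0$ such that, for every sequence $\eps\in[0,\eps_0]$, whp
\[\Big|L\,\kappa_\eps(\bT)-\frac\mu3\Big|\le\eta\qquad\text{and}\qquad\Big|L\,\kappa_\eps(\bT^*)-\frac\mu6\Big|\le\eta.\]
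\end{theorem}

As $\kappa_\eps$ is nondecreasing in $\eps$, this proves \cite[Conjecture 1]{Louf} and the conjecture following \cite[Theorem 1]{LL}. The case $\eps=0$ shows that $h(\bT)\log n\to\mu/3$ in probability. When $\eps$ is not small and $v$ is of order $n$, we determine $\kappa_\eps$ only up to a constant factor. We do not treat triangulations with $\theta\in\{0,1/2\}$.

\paragraph{Structure of the paper}
Section~\ref{sec_def} contains the definitions. Section~\ref{sec_strategy} reduces the first three theorems to three propositions. Two of them are proved in Sections~\ref{sec_trim} and~\ref{sec_few}, and Section~\ref{sec_tri} treats triangulations. The enumerative estimates are in the appendix, which ends with the dependencies between the parameters.

\section{Definitions}\label{sec_def}

The constants implicit in $\lesssim$ and $\asymp$ are universal. We freely pass to subsequences, for instance to assume that a quantity is either bounded or tends to infinity.

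\paragraph{Graphs}
Loops and multiple edges are allowed. For a set $X$ of vertices, $\overline X$ is its complement, $\vol X$ is the sum of its degrees, and $\partial X$ is the number of edges between $X$ and $\overline X$. The set is \emph{connected} if it induces a connected graph. We put
\[h(G)=\min_{X,\overline X\ne\emptyset}\frac{\partial X}{\min(\vol X,\vol\overline X)}\le1,\]
with $h=0$ for a disconnected graph and $h=1$ for a single vertex. The graph is a \emph{$\kappa$-expander} if $h(G)\ge\kappa$. A set $X$ is \emph{$(\kappa,\gamma)$-bad} if it is connected, $\vol X\le(1+\gamma)e(G)$ and $\partial X<\kappa\vol X$. We will use the following standard bound.

\begin{itemize}
\item[(C)] Given a set $S$, at most $2^V$ sets $X\supset S$ of volume at most $V$ have all their components meeting $S$.
\end{itemize}
Indeed, explore $X$ from $S$, and record for each half-edge whether it leads to a vertex of $X$.

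\paragraph{Core, branches and pendant trees}
Deleting the leaves of $\bU$ repeatedly gives its \emph{$2$-core}, whose number of edges we call $c$. Smoothing the vertices of degree $2$ then gives the \emph{core} $K$. This is a unicellular map of minimum degree at least $3$, and its number $s$ of edges satisfies $2g\le s\le6g$.

The \emph{pendant trees} are the components left when the vertices of the $2$-core are removed from $\bU$. The \emph{size} $|P|$ of a pendant tree $P$ is its number of vertices, and $M$ is the largest size (or $0$). The \emph{trimmed map} $\bU^{\le m}$ is obtained by keeping only the first $m$ vertices of each pendant tree in depth-first order. It is a connected induced subgraph with $n-R_m$ edges, where
\[R_m=\sum_P(|P|-m)_+.\]

Assign to each edge of the $2$-core the two corners that precede its sides along the face. The \emph{branch} of an edge $i$ of $K$ consists of the corresponding path of the $2$-core, together with everything attached in the corners assigned to this path. Let $w_i$ be its number of edges, so that $\sum_iw_i=n$.

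Root $K$ at a uniform half-edge. Up to the position of its own root ($2n$ choices), $\bU$ is encoded by $K$, a composition of $c$ into $s$ positive parts, and a forest of $2c$ plane trees with $n-c$ edges. Hence $K$ is uniform given its degrees, and the pair (composition, forest) is uniform given $K$. With $\sC(z)=\sum_k\Cat_kz^k$, the number of forests with $p$ trees and $q$ edges is
\[\Phi(p,q)=[z^q]\sC^p=\frac p{2q+p}\binom{2q+p}q.\]
Rooting the $2$-core instead shows that the number of rooted maps with given $n,g,c$ is
\begin{equation}\label{eq_count}
a_{c,g}\binom{2n}{n-c},\qquad\text{where $a_{c,g}$ does not depend on $n$.}
\end{equation}

\paragraph{Trees and permutations}
Put $N=n+1$, and let $\mathcal S_{N,v}$ be the set of permutations of $N$ points with $v$ cycles, all of odd length. Chapuy, F\'eray and Fusy \cite{CFF} proved that there are $u_n=4^{-g}\Cat_n|\mathcal S_{N,v}|$ rooted unicellular maps with $n$ edges and genus $g$. Their bijection also samples the graph of $\bU$: take a uniform plane tree with $N$ vertices and an independent uniform $\sigma\in\mathcal S_{N,v}$ acting on its vertices, and merge the vertices in each cycle of $\sigma$.

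\paragraph{Elementary estimates}
The definition of $\beta$ reads $g/N=\sum_{j\ge1}\beta^{2j}/(4j^2-1)$. It gives
\begin{equation}\label{eq_beta}
\frac{2g}N\le\beta^2\le\frac{3g}N,\qquad \lambda\ge\frac gn,\qquad\frac ng\asymp1+\frac1\lambda,\qquad\frac vN\asymp(1+\lambda)e^{-\lambda}.
\end{equation}
In particular, $\lambda\to\infty$ if and only if $v=o(n)$. Next, $\rho_k\asymp\beta k^{-3/2}e^{-\lambda k}$ and $\xi_0=1-\beta$. In the sums defining $\xi_m$ and $\nu_m$, the terms with $k-m\le\beta^{-2}$ contribute a positive proportion. Therefore
\begin{equation}\label{eq_xi}
\xi_m\asymp\frac{e^{-\lambda(m+1)}}{(1+\beta^2m)^{3/2}},\qquad1-\xi_m\lesssim\beta\sqrt{m+1},\qquad n\nu_m\asymp g\xi_m\ \text{ if }m\ge\frac n{3g}.
\end{equation}

\section{Strategy of proof}\label{sec_strategy}

A good expander must omit most of each large pendant tree. We show that all other obstacles are much rarer. To exploit this, we need to remove them with no loss in the expansion constant. The next lemma does so. It is a finite version of the islands of Vir\'ag \cite{Virag}, and is close to \cite[Theorem 2]{LL}.

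\begin{lem}\label{lem_prune}
Let $G$ be connected, $0<\kappa\le1$ and $0<\gamma\le1/2$. If the union of the $(\kappa,\gamma)$-bad sets has volume $B\le2\gamma e(G)$, then $G$ has an induced $\kappa$-expander with at least $e(G)-B$ edges.
\end{lem}

\begin{proof}
Among sets of volume at most $(1+\gamma)e(G)$, let $S$ be an inclusion-minimal maximiser of $\kappa\vol S-\partial S$. This function is additive over components, so all components of $S$ are bad and $\vol S\le B$. Let $H$ be induced by $\overline S$. Split its vertices into two nonempty parts, and let $X$ be the one of smaller volume in $G$. Then $\vol_G(S\cup X)\le e(G)+B/2\le(1+\gamma)e(G)$, so maximality gives
\[\partial_HX\ge\partial_G(S\cup X)-\partial_GS\ge\kappa\vol_GX.\]
The right side is positive and at least $\kappa\vol_HX$.
\end{proof}

The probabilistic input consists of three propositions.

\begin{prop}\label{prop_trees}
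Suppose that $v\ge\log^{30}n$. Then whp $M\le(n/g)\log^2g$, and for every sequence of integers $m\ge0$,
\[R_m=(1+o(1))\,n\xi_m+O_\P\big(n\sqrt{\xi_m/g}\big),\qquad\P(M\le m)=e^{-n\nu_m}+o(1).\]
\end{prop}

\begin{prop}\label{prop_trim}
For every $\eta\in(0,1)$ there is $C_\eta\ge1$, depending only on $\eta$, with the following property. Let $m\ge2$ be a sequence of integers, and suppose that $m\ge C_\eta n/g$ or that $v=o(n)$. Then whp, for every $m'\ge m$, the graph $\bU^{\le m'}$ contains an induced $\frac1{2m'-1}$-expander that misses at most $ne^{-(2-\eta)\lambda m}$ of its edges. If $ge^{-(2-\eta)\lambda m}\le1$, this expander can be taken to be $\bU^{\le m'}$ itself.
\end{prop}

Let $\alpha_0>0$ be a small universal constant, chosen in Section~\ref{sec_few}. Call a set $X$ of vertices of $\bU$ \emph{thin} if it induces a tree, $\partial X<\frac12\vol X$ and $\vol X\le\alpha_0n$. A thin set has at least two vertices.

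\begin{prop}\label{prop_few}
Suppose that $v=o(n)$ and fix $\gamma\in(0,1/2)$. Whp every $(\frac12-\gamma,\gamma)$-bad set of $\bU$ is thin. Uniformly in $k\ge2$, the expected total volume of the thin sets with at least $k$ vertices is at most $ne^{-(1-o(1))\lambda k}$.
\end{prop}

We derive two criteria from them, both for $v\ge\log^{30}n$.

\paragraph{Upper criterion} \emph{If $R_m>\eps n$ whp, then $\kappa_\eps(\bU)\le1/(2m+1)$ whp. This applies when $\xi_m\ge\sqrt2e^{-L}$ and $g\xi_m\to\infty$.}

Indeed, a connected subgraph $H$ with at least $(1-\eps)n$ edges then keeps $k\ge m+1$ vertices of some pendant tree. Whp $M\le n/4$, so in $H$ these vertices have boundary $1$ and volume $2k-1\le e(H)$. The second sentence follows from Proposition~\ref{prop_trees} and $e^{-L}=\max(\eps,1/g)$.

\paragraph{Lower criterion} \emph{Let $m$ satisfy the hypothesis of Proposition~\ref{prop_trim} with $\eta=1/2$. If $\xi_m$ and $e^{-3\lambda m/2}$ are both $o(e^{-L})$, or both at most $e^{-2L}/4$, then $\kappa_\eps(\bU)\ge1/(2m-1)$ whp.}

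If $\eps\ge1/g$, then $e^{-L}=\eps$ and $\sqrt{\xi_m/g}=o(\eps)$. Thus $R_m\le\eps n/2$ whp, and Proposition~\ref{prop_trim} removes at most $\eps n/4$ further edges. If $\eps<1/g$, then $n\nu_m\to0$ by \eqref{eq_xi}. So whp $\bU=\bU^{\le m}$, and the last sentence of Proposition~\ref{prop_trim} applies.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
If $v<\log^{30}n$, then $\lambda\sim\log n$ and whp there is no thin set. Hence $1/3\le\kappa_\eps\le1$, which gives both claims. Assume now that $v\ge\log^{30}n$.

The lower bound in \eqref{eq_order} is the lower criterion with $m=\lceil A(n/g+L/\lambda)\rceil$, for a large universal $A$. For the upper bound, put $y=\lambda(m+1)$. By \eqref{eq_xi}, $\xi_m\gtrsim e^{-2y}$ and $1-\xi_m\lesssim\sqrt y$. Using the first bound for large $L$ and the second for bounded $L\ge\log2$, we find a universal $a>0$ such that $y\le aL$ implies $\xi_m\ge e^{-L/2}$. The upper criterion therefore applies to $m=\lfloor aL/\lambda\rfloor-1$ if this is nonnegative. Otherwise $\kappa_\eps\le1$ suffices.

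For \eqref{eq_sharp}, let $A=A_n\to\infty$ be arbitrary and put
\[x_0=L-\tfrac32\log L\asymp L,\qquad m_\pm=\lfloor x_0/\lambda\pm An/g\rfloor.\]
We have $\lambda n/g\ge(1+\lambda)/2$ and $1+\beta^2m_+\gtrsim L/(1+\lambda)$. Thus \eqref{eq_xi} gives
\[\xi_{m_+}\lesssim(1+\lambda)^{3/2}e^{-A(1+\lambda)/2}e^{-L}=o(e^{-L}).\]
Also $e^{-3\lambda m_+/2}=o(e^{-3x_0/2})=o(e^{-L})$. If $m_-\ge0$, then $1+\beta^2m_-\lesssim L$, so $\xi_{m_-}\gtrsim e^{(A/2-1)(1+\lambda)}e^{-L}$. The two criteria yield $2m_-+1\le1/\kappa_\eps\le2m_+-1$ whp, the first inequality being trivial if $m_-<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_exact}]
(a) For fixed $m$, we have $R_m/n\to\xi_m$ in probability. The upper criterion for $m-1$ gives $\kappa_\eps\le1/(2m-1)$. Proposition~\ref{prop_trim} with $\eta/2$ gives the reverse inequality, since $e^{-(2-\eta/2)\lambda m}\le\frac12\xi_m^{2-\eta}$ for large $m$.

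(b) Let $x>2$ be a non-integer and $m=\lfloor x\rfloor$. Then $v\gtrsim\sqrt n$ and $m<x<m+1\le3m/2$. The lower criterion applies to $m$ and the upper one to $m-1$.

If $x<2$, the thin sets have expected total volume $o(ne^{-L})$. This is $o(\eps n)$ if $\eps\ge1/g$, and $o(1)$ otherwise. Lemma~\ref{lem_prune} gives $\kappa_\eps\ge\frac12-\gamma$ whp for each $\gamma>0$. If $v\ge\log^{30}n$, the maximal degree is $o_\P(n)$ by \eqref{eq_large} and Lemma~\ref{lem_c} below. In any subgraph $H$ with at least $n/2$ edges and degrees $o(n)$, a uniform vertex subset has volume $(1+o_\P(1))e(H)$ and expected boundary at most $e(H)/2$. Hence $h(H)\le\frac12+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cheeger}]
The law of $M$ is given by Proposition~\ref{prop_trees}. Apply Proposition~\ref{prop_trim} with $\eta=1/3$ and $m=\max(2,\lceil0.6\log g/\lambda\rceil)$. Taking $m'=M$ shows that whp $M\ge m$ implies $h(\bU)\ge1/(2M-1)$. The largest pendant tree gives equality, since $M=o_\P(n)$.

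If $\lambda\le0.4\log g$, then $\lambda m\le0.9\log g$, because $m\ge3$ forces $\lambda<0.3\log g$. Thus $n\nu_{m-1}\to\infty$ and $M\ge m$ whp. Otherwise $m=2$, and whp no thin set has three or more vertices. A thin set with two vertices has boundary $1$, which forces $M\ge2$. So whp $M\le1$ implies that there is no $(\frac12-\gamma,\gamma)$-bad set.
\end{proof}

\section{The trimmed map is almost an expander}\label{sec_trim}

In this section we prove Proposition~\ref{prop_trim} when $\lambda$ is bounded. As in \cite{Louf}, and as for random graphs in \cite{BKW}, we start from the expansion of the core.

Consider the map obtained by pairing uniformly the half-edges of $k$ vertices with prescribed degrees, all at least $3$ and of sum $2s$, where $k+s$ is odd. By \cite[Lemma 4.1 and Proposition 4.2]{Louf}, there is a universal $\delta_0\in(0,1)$ such that, uniformly in the degrees as $s\to\infty$,
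\begin{equation}\label{eq_louf}
\P(\text{unicellular})\ge\frac{1+o(1)}{3s},\qquad\P(\text{connected, but not a $\delta_0$-expander})=o(1/s).
\end{equation}

\begin{lem}\label{lem_core}
Whp $K$ is a $\delta_0$-expander. For fixed $\Gamma$, the number of sets $A$ with $\vol_KA\le\Gamma$ and $\partial_KA=1$ is $O_\P(1)$.
\end{lem}

\begin{proof}
Given its degrees, $K$ is the pairing model conditioned to be unicellular, so the first claim follows from \eqref{eq_louf}. Each side of a bridge of $K$ is unicellular, and is not a tree since $K$ has minimum degree at least $3$. By Euler's formula, $A$ then spans at least $|A|+1$ edges. In the pairing model, the expected number of sets of volume at most $\Gamma$ that span this many edges is $\sum_{a\le\Gamma}O(s^as^{-a-1})=O(1/s)$. After conditioning it is $O(1)$.
\end{proof}

The next lemma, proved in Appendix~\ref{app_branches}, controls the branches with the correct exponent.

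\begin{lem}\label{lem_branches}
Suppose that $\lambda$ is bounded. Fix $\zeta\in(0,1/3)$ and put $t=(1-3\zeta)\lambda$. Then whp
\[\frac1s\sum_ie^{t(w_i-1)}\le D:=5/\sqrt\zeta.\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop_trim} for bounded $\lambda$]
Take $\zeta=\eta/24$. Condition on $K$ and on the multiset of the $w_i$, assuming that $K$ is a $\delta_0$-expander and that the bound of Lemma~\ref{lem_branches} holds. The sizes are then assigned to the edges of $K$ by a uniform permutation. For a set $I$ of edges of $K$, write $W(I)=\sum_{i\in I}w_i$. Maclaurin's inequality gives
\begin{equation}\label{eq_mac}
\E\,e^{tW(I)}\le(De^t)^{|I|}.
\end{equation}
By Jensen's inequality, every set of $xs$ edges satisfies
\[W(I)\le xs\big(1+t^{-1}\log(D/x)\big)\le xn\big(1+12\log(D/x)\big).\]
So there is $\alpha=\alpha(\eta)\in(0,1/3)$ such that any $3\alpha s$ branches have at most $n/10$ edges in total. Put $\Gamma=1/(\alpha\delta_0)$, and take $C_\eta$ large enough that $2n/m\le\alpha s$. Fewer than $n/m$ branches are affected by trimming, so $G=\bU^{\le m'}$ has at least $9n/10$ edges.

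\emph{Step 1: from bad sets to clusters.} A \emph{cluster} is a pair $(I,b)$ of one of the following two types.
\begin{itemize}
\item $I$ consists of one edge of $K$, and $b=2$.
\item $I$ is the set of edges incident to a connected set $A$ of $K$ with $\vol_K\overline A\ge2\alpha s$, and $b=\partial_KA$.
\end{itemize}
In the second case $|I|\le\vol_KA\le\Gamma b$. By (C), each edge lies in at most $2^{\Gamma b+2}$ clusters with parameter $b$. A cluster is \emph{heavy} if $W(I)>(m-\frac12)b$.

Let $X$ be a $(\frac1{2m'-1},\frac12)$-bad set of $G$, and $A$ the set of vertices of $K$ in $X$. We claim that all edges incident to $X$ lie in the branches of a heavy cluster. It suffices to find a cluster with $b\le\partial X$ whose branches contain these edges, since then $2W(I)\ge\vol X>(2m-1)b$.

Suppose that $A=\emptyset$, so that $X$ lies in one branch. It is not contained in a pendant tree, for otherwise $\vol X=2(|X|-1)+\partial X\le(2m'-1)\partial X$. Hence it meets the path of the branch and $\partial X\ge2$. A cluster of the first type works.

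Suppose that $A\ne\emptyset$. Then $A$ is connected in $K$ and $\partial X\ge\partial_KA$. A cluster of the second type works unless $\vol_K\overline A<2\alpha s$. In that case, note that a branch meeting $\overline X$ is incident to $\overline A$ or contains an edge leaving $X$. There are at most $2\alpha s+\partial X\le3\alpha s$ such branches. Thus $\vol\overline X\le n/5<e(G)/2$, contrary to the definition of a bad set. This proves the claim.

Consequently, for every $m'\ge m$, the union of the bad sets has volume at most $\sum_bZ_b$, where $Z_b$ is the sum of $2W(I)$ over the heavy clusters with parameter $b$.

\emph{Step 2: first moment.} If $ty\ge1$, then \eqref{eq_mac} gives, for each cluster,
\begin{equation}\label{eq_tail}
\E\big[W(I)\mathbf 1_{W(I)>y}\big]\le ye^{-ty}(De^t)^{\Gamma b}.
\end{equation}
Both $m$ and $\lambda m$ are at least $C_\eta$, and $s\le6n\lambda$. For $C_\eta$ large we obtain
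\[\E Z_b\le48\,n\lambda mb\,(2D)^{\Gamma b}e^{-t(m-\Gamma-1/2)b}\le ne^{-(1-\eta/4)\lambda mb}.\]
Hence $Z=\sum_{b\ge2}Z_b$ satisfies $\E Z\le2ne^{-(2-\eta/2)\lambda m}\le\frac14ne^{-(2-\eta)\lambda m}$.

By Lemma~\ref{lem_core} there are $O_\P(1)$ clusters with $b=1$. Each is heavy with probability at most $e^{-\lambda m/2}$, and contributes at most $2m$ to $\E Z_1$. If $\lambda m\to\infty$, it follows that whp $Z_1=0$ and
\begin{equation}\label{eq_Z}
Z_1+Z\le ne^{-(2-\eta)\lambda m}.
\end{equation}

\emph{Step 3: concentration.} Suppose that $\lambda m$ is bounded. Then $m=O(n/s)$ and $Z_1=o_\P(n)$, so \eqref{eq_Z} will hold whp once we show that $Z-\E Z=o_\P(n)$. By \eqref{eq_tail} and dominated convergence in $b$, the clusters with $W(I)>Qm$ contribute to $\E Z/n$ an amount that tends to $0$ as $Q\to\infty$, uniformly in $n$.

Fix $Q$. The other heavy clusters have $b\le2Q$. Their contribution is a sum of $O(s)$ variables of size $O(n/s)$. Each depends on $O(1)$ edges of $K$ and shares an edge with $O(1)$ others. Two variables depending on disjoint sets of edges have covariance $O(n^2/s^3)$, because sampling $O(1)$ items with and without replacement differ by $O(1/s)$ in total variation. The variance of the sum is thus $O(n^2/s)=o(n^2)$, as required.

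Lemma~\ref{lem_prune} and \eqref{eq_Z} give the first assertion. For the second, a bad set has volume greater than $2m-1\ge n/g$. So \eqref{eq_Z} excludes bad sets when $ge^{-(2-\eta)\lambda m}\le1$.
\end{proof}

\section{Maps with few vertices}\label{sec_few}

Here $v=o(n)$, and we use the tree and the permutation $\sigma$ of Section~\ref{sec_def}.

\begin{proof}[Proof of Proposition~\ref{prop_few}]
Number the cycles of $\sigma$ at random, and condition on the tree and on the cycle lengths. A fixed set $X$ of cycles, of total length $j$, occupies a uniform $j$-subset $J$ of the tree. The volume, boundary and number of inner edges of $X$ are those of $J$.

\emph{Large sets.} The root of a uniform plane tree has mean degree at most $3$. By rerooting, the sum of the squared degrees has mean at most $6n$, so we may assume that it is at most $An$ for a large constant $A$. Select each vertex independently with probability $p=j/N$. The selected set has mean volume $2np$ and mean boundary $2np(1-p)$. By McDiarmid's inequality, deviations of $\zeta n$ have probability at most $4e^{-2\zeta^2n/A}$. Conditioning on selecting $j$ vertices costs a factor of at most $N+1$, and there are only $2^v=e^{o(n)}$ sets $X$. Hence, uniformly in $X$,
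\begin{equation}\label{eq_large}
\vol X=2j+o_\P(n),\qquad\partial X=\vol X\Big(1-\frac{\vol X}{2n}\Big)+o_\P(n).
\end{equation}
So whp every $(\frac12-\gamma,\gamma)$-bad set has volume at most $\alpha_0n$.

\emph{Small sets.} Let $\alpha_0\le1/8$. We count the connected sets $X$ with $k$ vertices, $q\le\alpha_0n$ inner edges and $\partial X<\frac12\vol X$. They satisfy $k\le q+1$ and $j\le\vol X\le4q$. The set $J$ induces a forest with $j-q$ components, so by (C) it has at most $\binom N{j-q}16^q$ possible values. Since $\binom N{j-q}/\binom Nj\le(8q/n)^q$ and $\binom vk\le e^q(v/q)^k$, the expected number of such $X$ is at most
\[4q\binom vk\Big(\frac{128q}n\Big)^q\le C_0^q\Big(\frac vn\Big)^k\Big(\frac qn\Big)^{q-k}\]
for a universal $C_0$. Take $\alpha_0<1/(2C_0)$. The terms with $k\le q$ sum to at most $(v/n)\sum_qqC_0^q\alpha_0^{q-1}=o(1)$, so whp all these sets induce trees. For $k=q+1$, their expected total volume is at most $4n(C_0v/n)^k$. We conclude because $v/n=e^{-(1-o(1))\lambda}$.
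\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_trim} for $v=o(n)$]
Let $X$ be a $(\frac1{2m'-1},\frac1{12})$-bad set of $\bU^{\le m'}$. Add back the trimmed subtrees that hang from $X$. This preserves the boundary and adds at most $2v=o(n)$ to the volume. The resulting set is $(\frac13,\frac16)$-bad in $\bU$, so it is thin on the event of Proposition~\ref{prop_few}.

If $\partial X=1$, then $X$ lies in a pendant tree and is not bad. So $\partial X\ge2$, and $2(|X|-1)+\partial X>(2m'-1)\partial X$ gives $|X|\ge2m$. By Markov's inequality, whp the thin sets with at least $2m$ vertices have total volume at most $ne^{-(2-\eta)\lambda m}$. We finish as after \eqref{eq_Z}.
\end{proof}

\section{Triangulations}\label{sec_tri}

From now on $g/n\to\theta\in(0,1/2)$ and $\Lambda=\Lambda(\theta)$. Let $\tau(n,g)$ count the rooted triangulations of genus $g$ with $2n$ faces, loops and multiple edges being allowed. We use three known facts.
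\begin{itemize}
\item[(T1)] If $g_n/n\to\theta'\in[0,1/2)$, then $\tau(n-1,g_n)/\tau(n,g_n)\to\Lambda(\theta')$ \cite[Lemma 26]{BL}.
\item[(T2)] If $g_n\le(n+1)/2$ and $g_n/n\to\theta'\in[0,1/2]$, then $\tau(n,g_n)=n^{2g_n}e^{nf(\theta')+o(n)}$, where $f$ is continuous and $f(0)=-\log\Lambda(0)$ \cite[Theorem 3]{BL}. The function $f$ is concave \cite[Section 2.3]{BCL}.
\item[(T3)] $\tau(n,g)\ge n^2\tau(n-2,g-1)$ for $n\ge2$. This follows from the recurrence of \cite{GJ}, see \cite[Section 2.2]{BCL}.
\end{itemize}

Connectivity and boundaries of sets of faces refer to $\bT^*$. A \emph{$\delta$-pocket} is a set $X$ of at most $n$ faces such that $X$ and $\overline X$ are connected and $\partial X\le\delta|X|$. The next lemma is proved in Appendix~\ref{app_pockets}.

\begin{lem}\label{lem_pockets}
For $0<\eta<\mu/3$ there is $\delta(\theta,\eta)\in(0,1)$ with the following properties. Whp the $\delta$-pockets cover at most $n/10$ faces. For every sequence $k_n\ge1$, whp those with at least $k_n$ faces cover at most $ne^{-(\mu-2\eta)k_n/2}$ faces.
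\end{lem}

A \emph{$k$-bubble} is a triangulated disc with $2k-1$ faces, bounded by a loop. In $\bT^*$ it is one side of a bridge. Hence two bubbles with fewer than $n$ faces are nested or disjoint, and distinct $k$-bubbles are disjoint. Removing the triangle next to the boundary and gluing the two freed sides shows that there are $\tau(k-1,0)$ possible $k$-bubbles for $k\ge2$.

A $k$-bubble is \emph{necked} if it consists of a triangle $(u,u,w)$ on its boundary loop, a triangle $(u,w,w)$ glued to the first along both sides $uw$, and a $(k-1)$-bubble inside the loop at $w$. There are $\tau(k-2,0)=\Lambda(0)^{-k+o(k)}$ necked $k$-bubbles. Let $N_k$ be the number of their occurrences in $\bT$.

\begin{lem}\label{lem_bubbles}
For $\eta>0$ there are $j$ and $L_0$, depending on $\theta$ and $\eta$, with the following property. If $L\ge L_0$ and $k=rj+1$ is the largest integer of this form not exceeding $L/(\mu+2\eta)$, then whp $N_k>3ne^{-L}$.
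\end{lem}

\begin{proof}
Fix an $i$-bubble. Given a copy of it in $\bT$, remove it together with the adjacent triangle, glue the two freed sides, and root the result at the new edge. This operation is reversible, so the mean number of copies is $6n\tau(n-i,g)/\tau(n,g)$. Performing it twice bounds the second moment by $(6n)^2\tau(n-2i,g)/\tau(n,g)+O(n)$, where $O(n)$ accounts for pairs sharing their adjacent triangle. By (T1), the number of copies is $(6+o_\P(1))n\Lambda^i$.

Choose $j$ and $L_0$ so large that $\Lambda^{k+r}\tau(k-2,0)\ge e^{-(\mu+\eta)k}\ge e^{\eta k-L}$. If $L$ is bounded, the preceding paragraph proves the lemma.

Suppose that $L\to\infty$, and fix a $(j+1)$-bubble. Choose an ordered list of $r$ copies of it. Replace the first by a necked $k$-bubble and the others by $1$-bubbles. This preserves $n$ and $g$. It increases $N_k$ by at most $r$, since every new $k$-bubble contains one of the $r$ modified discs. Whp it can be done in at least $(2n\Lambda^{j+1})^r\tau(k-2,0)$ ways. Conversely, it can be undone in at most $N_k(2n)^{r-1}$ ways. Root both triangulations at the first loop and double count. This gives
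\[\P(N_k\le3ne^{-L})\le o(1)+\frac{3ne^{-L}+r}{n\Lambda^{k+r}\tau(k-2,0)}\le o(1)+(3+r)e^{-\eta k}=o(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tri}]
We may take $\eta$ small and, by decreasing $\eps_0$, assume that $L$ is large.

\emph{Upper bounds.} Take $k$ from Lemma~\ref{lem_bubbles}. Whp every subgraph that misses at most $3\eps n$ edges retains all edges of some necked $k$-bubble. The inner vertices of this bubble have boundary $2$ and volume $6k-6$. In $\bT^*$, its faces have boundary $1$ and volume $6k-3$. So $\kappa_\eps(\bT)\le1/(3k-3)$ and $\kappa_\eps(\bT^*)\le1/(6k-3)$.

\emph{Lower bounds.} Take $\delta$ from Lemma~\ref{lem_pockets}, and let $\kappa\le\delta/100$. Whp every connected set $X$ of at most $1.6n$ faces with $\partial X<3\kappa|X|$ lies in a $\delta$-pocket. Indeed, each component of $\overline X$ has a connected complement. Those with at most $n$ faces therefore cover at most $n/10+\partial X/\delta<0.4n\le|\overline X|$ faces. So one component has more than $n$ faces, and its complement is a $\delta$-pocket.

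Let $\kappa=(\mu-3\eta)/(3L)$, and let $Y$ be a $(\kappa,\frac12)$-bad set of vertices of $\bT$. A face with vertices in both $Y$ and $\overline Y$ has exactly two sides in the cut, so there are $\partial Y$ such faces. If $\partial Y=1$, these two sides are glued together. Then $Y$ or $\overline Y$ is a vertex of degree $1$, which is impossible for a bad set. Thus $\partial Y\ge2$.

The set $X$ of faces incident to $Y$ is connected and satisfies
\[\partial X\le\partial Y,\qquad\vol Y\le3|X|\le\vol Y+2\partial Y.\]
It therefore lies in a $\delta$-pocket, which has more than $2/(3\kappa)$ faces. By Lemma~\ref{lem_pockets}, whp the union of the bad sets has volume at most
\[3ne^{-(\mu-2\eta)/(3\kappa)}\le3ne^{-(1+\eta/\mu)L}.\]
This is at most $3\eps n$ if $\eps\ge1/g$, and less than $1$ otherwise. Lemma~\ref{lem_prune} gives $\kappa_\eps(\bT)\ge\kappa$.

A $(\kappa,\frac12)$-bad set of $\bT^*$ lies in a $\delta$-pocket with more than $1/(3\kappa)$ faces. The same computation then applies with $\kappa=(\mu-3\eta)/(6L)$.
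\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop_trees}}

Assume that $v\ge\log^{30}n$. Put $\ell=e^\lambda$ and $\omega=N\beta^2e^{-\lambda}$. By \eqref{eq_beta}, $\ell\omega\asymp g$, and $\omega\ge\log^{25}g$ for large $n$.

\begin{lem}\label{lem_c}
Whp $|c^2/n^2-\beta^2|\le\beta^2e^{-\lambda}\omega^{-2/5}$, and the longest cycle of $\sigma$ has length $o_\P(n)$.
\end{lem}

\begin{proof}
\emph{Cycle lengths.} As in \cite{ACCR}, let $J_1,\dots,J_v$ be independent with law
\[p_j=\frac{\beta^{2j+1}}{(2j+1)\artanh\beta}\quad(j\ge0),\qquad\text{so that}\quad vp_j=\frac{\omega\beta^{2j-2}}{2j+1}.\]
Their sum $S$ has mean $g$. The cycle lengths of $\sigma$, in random order, are distributed as the $2J_i+1$ given $S=g$.

We claim that $\P(S=g)\gtrsim1/g$. Since $\beta^2=1-1/\ell$, we have $v\E J_1^r\lesssim\omega\ell^r$ for $r=2,3$. Put $t_0=\omega^{-2/5}/\ell$. For $|t|\le t_0$, Taylor's formula gives
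\[\E e^{it(S-g)}=\exp\big(-t^2\operatorname{Var}(S)/2+O(\omega^{-1/5})\big).\]
This range contributes $\gtrsim1/(\ell\sqrt\omega)\gtrsim1/g$ to the inversion integral. For $t_0\le|t|\le\pi$,
\[-\log|\E e^{itS}|\ge p_0\sum_{j\ge1}vp_j(1-\cos jt)\gtrsim p_0\,\omega\min(\ell^2t^2,1)\gtrsim\log^4g.\]
Here we kept the terms $j\le\min(\ell,\pi/|t|)$ and used $p_0\asymp1/(1+\lambda)\gtrsim1/\log g$. The claim follows.

Before conditioning, some $J_i$ exceeds $\ell\log^2g=o(n)$ with probability $O(ge^{-\log^2g})$. This proves the statement on cycles.

\emph{Fixed points.} Let $F$ be the number of fixed points of $\sigma$. Before conditioning, it is binomial with mean $Ne^{-\lambda}$ and variance at most $\omega$, because $1-p_0\le\beta^2$. By Bernstein's inequality, a deviation larger than $\omega^{0.55}$ has probability smaller than any power of $1/g$. This remains true given $S=g$, and then always $|F-Ne^{-\lambda}|\le3g$. Hence
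\begin{equation}\label{eq_F}
\E(F-Ne^{-\lambda})^2\lesssim\omega^{1.1}.
\end{equation}

\emph{Transfer to the $2$-core.} Write $(x)_k$ for the falling factorial. Compute $(2n)_{2k}u_{n-k}/u_n$ once from \eqref{eq_count} and once from $u_n=4^{-g}\Cat_n|\mathcal S_{N,v}|$. This gives
\[\E[(n-c)_k(n+c)_k]=(n)_k\,\E(F)_k.\]
With $Y=(n^2-c^2)/n$, the cases $k=1,2$ read
\[\E Y=\E F,\qquad\E Y^2=\E F^2+\E[F(n-F)]/n.\]
The last term is at most $\E F(N-\E F)/n\lesssim\omega$. By \eqref{eq_F}, $Y=Ne^{-\lambda}+O_\P(\omega^{0.55})$. Dividing by $n$ proves the lemma.
\end{proof}

\paragraph{Very large trees}
Put $k_*=(n/g)\log^2g$. If $\lambda$ is bounded, Lemma~\ref{lem_branches} gives $M\le\max_iw_i\lesssim(n/g)\log g$ whp. If $\lambda\to\infty$, pendant trees of size at least $2$ are thin, and Proposition~\ref{prop_few} applies. In both cases $M\le k_*$ whp. Moreover, the terms $k>k_*$ contribute $o(1)$ to $n\nu_m$. Their contribution to $\xi_m$ is at most $\min(\xi_m,1/g)\le\sqrt{\xi_m/g}$. We may thus ignore these sizes.

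\paragraph{Moments}
Condition on a value of $c$ as in Lemma~\ref{lem_c}. Fix $r$, let $k_1,\dots,k_r\le k_*$ and put $k=\sum k_i$. The forest has generating function $(1-z\sC)^{-2c}$, in which $z\sC$ counts one pendant tree. So the expected number of ordered $r$-tuples of distinct pendant trees with these sizes is
\[2c(2c+1)\cdots(2c+r-1)\,\frac{\Phi(2c+r,n-c-k)}{\Phi(2c,n-c)}\prod_i\Cat_{k_i-1}.\]
Since $k=o(n)$, the ratio of forest numbers equals
\[\frac{2c+r}{2c}\cdot\frac{(n-c)_k(n+c)_{k-r}}{(2n-1)_{2k-r}}=(1+o(1))\Big(\frac{2n}{n+c}\Big)^r4^{-k}\prod_{i=0}^{k-1}\Big(1-\frac{c^2}{(n-i)^2}\Big).\]
As $k_*/n\asymp e^{-\lambda}\omega^{-1}\log^2g$, each factor of the last product is $e^{-\lambda}(1+O(\beta^2\omega^{-2/5}))$. Also $k_*\beta^2\omega^{-2/5}\to0$. The expected number of tuples is therefore $(1+o(1))\prod_in\rho_{k_i}$, uniformly in the $k_i$ and in $c$.

The law of $M$ follows by the method of moments when $n\nu_m$ converges, and by Chebyshev's inequality when $n\nu_m\to\infty$. The cases $r=1,2$ give the mean of the truncated $R_m$, and bound its variance by
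\[o(n^2\xi_m^2)+2n\sum_{j\ge1}j^2\rho_{m+j}.\]
The sequence $\rho_ke^{\lambda k}$ is decreasing. So the law proportional to $j\rho_{m+j}$ is stochastically dominated by the law proportional to $je^{-\lambda j}$, whose mean is at most $2/\beta^2$. The last term is thus at most $4n\xi_m/\beta^2\lesssim n^2\xi_m/g$. Chebyshev's inequality gives the estimate for $R_m$, with $o(1)$ understood in probability.\qed

\section{Proof of Lemma~\ref{lem_branches}}\label{app_branches}

\paragraph{The size of the core}
Given $s$, the law of $c$ is proportional to $\binom{c-1}{s-1}\Phi(2c,n-c)$, hence to $\binom cs\binom{2n}{n-c}$. Comparing consecutive terms gives, for every function $\varphi$,
\[\E[(c-s)(n+c)\varphi(c)\mid s]=\E[(c+1)(n-c)\varphi(c+1)\mid s].\]
Take $\varphi(c)=(c-s)(n+c)-(c+1)(n-c)=2c^2-s(n+c)-(n-c)$. Then
\[\E\varphi(c)^2=\E[(c+1)(n-c)(4c+3-s)]\lesssim n\,\E c^2=n^2\,\E(n-F)\le3n^2g.\]
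So $s=2c^2/(n+c)+O_\P(\sqrt g)$. Since $\beta$ stays away from $1$, Lemma~\ref{lem_c} yields
\[\frac s{n-s}=(1+o_\P(1))\psi(\beta),\qquad\text{where }\psi(y)=\frac{2y^2}{(1-y)(1+2y)}.\]

Define $x,y>0$ by $4x=1-y^2=e^{-(1-\zeta)\lambda}$. By convexity, $y^2/(1-y^2)\le(1-\zeta)\beta^2/(1-\beta^2)$. The function $\psi(y)\sqrt{1-y^2}/y$ is increasing, so $\psi(y)\le\sqrt{1-\zeta}\,\psi(\beta)$. We may therefore condition on a core such that, for every fixed $a$ and large $n$,
\begin{equation}\label{eq_room}
s-a\ge(n-s)\psi(y)+2.
\end{equation}

\paragraph{Comparison with independent branches}
Branches have generating function $z\sC^2/(1-z\sC^2)=z\mathsf B(z)$, where $\mathsf B=\sC/\sqrt{1-4z}$. Fix $a$ and put $b_j=[z^j]\mathsf B^{s-a}$. From $(1-4z)\mathsf B'=(4-\sC)\mathsf B$ we get
\[(j+1)b_{j+1}=4jb_j+(s-a)\Big(4b_j-\sum_{i\le j}\Cat_ib_{j-i}\Big).\]
We show by induction that $b_j\le xb_{j+1}$ for $0\le j<n-s$. The earlier inequalities bound the last sum by $\sC(x)b_j=2b_j/(1+y)$. Hence, by \eqref{eq_room},
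\[(j+1)xb_{j+1}\ge\Big(j(1-y^2)+(s-a)\frac{(1-y)(1+2y)}2\Big)b_j\ge(j+1)b_j.\]

Let $Q$ be the sum of $w_i-1$ over $a$ given edges. Then $\P(Q=q)$ is proportional to the product of $x^q[z^q]\mathsf B^a$ and the nonincreasing function $x^{-q}b_{n-s-q}$. So $Q$ is stochastically dominated by the law proportional to $x^q[z^q]\mathsf B^a$. With $t'=(1-2\zeta)\lambda$, this gives
\begin{equation}\label{eq_Q}
\E e^{t'Q}\le\Big(\frac{\mathsf B(xe^{t'})}{\mathsf B(x)}\Big)^a\le\Big(2\sqrt{\frac{1-e^{-\lambda}}{1-e^{-\zeta\lambda}}}\Big)^a\le\Big(\frac2{\sqrt\zeta}\Big)^a.
\end{equation}

\paragraph{Concluding the proof}
Put $V_i=e^{t(w_i-1)}$ and $V_i'=\min(V_i,\log s)$. By \eqref{eq_Q}, for each fixed $a$,
\[\E\Big(\frac1s\sum_iV_i'\Big)^a\le\Big(\frac2{\sqrt\zeta}\Big)^a+\frac{a^2\log^as}s.\]
Since $a$ is arbitrary, whp the average of the $V_i'$ is at most $4/\sqrt\zeta$. Finally, the case $a=1$ gives $\E(V_i-V_i')\le2\zeta^{-1/2}(\log s)^{1-t'/t}\to0$.\qed

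\section{Proof of Lemma~\ref{lem_pockets}}\label{app_pockets}

We follow the cutting argument of \cite[Section 3]{BCL}. We need the sharp exponent, arbitrary boundaries and higher moments, so we give the details.

\paragraph{Cutting out a pocket}
Let $X$ be a $\delta$-pocket with $k$ faces and boundary $b$. Glue the triangles of $X$ along the edges that have both sides in $X$. This gives a connected surface whose boundary consists of $s_1\ge1$ disjoint circles of total length $b$. Fill each circle with a cone over a new vertex. We obtain a triangulation $T_1$ with $2n_1=k+b$ faces and some genus $g_1$. Define $s_2,T_2,n_2,g_2$ from $\overline X$ in the same way, so that $2n_2=2n-k+b$.

The oriented circles define permutations $\sigma_1,\sigma_2$ of the $b$ cut edges. The cycles of $\sigma_2\sigma_1$ correspond to the vertices of $\bT$ incident to cut edges. Let $b-r$ be their number. Counting vertices with Euler's formula gives
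\[2d:=2(g-g_1-g_2)=s_1+s_2-2+r\le3b.\]

The pair $(\bT,X)$ can be recovered from the following data.
\begin{itemize}
\item $T_1$, rooted at a cut edge, with one oriented edge marked on each other circle. This determines the cut edges and $\sigma_1$.
\item $\sigma_2$. There are at most $\binom brb^r$ choices, since this bounds the number of permutations of $b$ points with $b-r$ cycles.
\item $T_2$, rooted at the same cut edge, with the position of the first edge of each other cycle of $\sigma_2$ (in an order determined by $T_1$).
\item The root of $\bT$, for which there are $6n$ choices.
\end{itemize}
We have $b,n_1\le k\le n\le2n_2$, and (T3) gives $n_2^{2d}\tau(n_2,g_2)\le\tau(n',g-g_1)$ with $n'=n_2+2d$. The expected number of $\delta$-pockets with $k$ faces is therefore at most $nB_n(k)$, where
\begin{equation}\label{eq_B}
B_n(k)=\sum_{b\le\delta k}\ \sum_{s_1,s_2,r,g_1}C_1^b\Big(\frac kn\Big)^{s_1-1+r}\frac{\tau(n_1,g_1)\,\tau(n',g-g_1)}{\tau(n,g)}
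\end{equation}
and $C_1$ is universal. The sum has $O(k^5)$ terms, and is empty if $k<1/\delta$.

\paragraph{The first moment}
We claim that for some $\delta(\theta,\eta)>0$ and all large $n$,
\begin{equation}\label{eq_B2}
B_n(k)\le e^{-\delta k}\quad(k\le n),\qquad B_n(k)\le e^{-(\mu-\eta)k/2}\quad(k\le\log^2n).
\end{equation}
Otherwise there are counterexamples with $\delta\to0$, $n,k\to\infty$ and $g/n\to\theta$. Consider the largest term of \eqref{eq_B}, and let $\varrho$ be its last fraction, so that $B_n(k)\le\varrho\,e^{o(k)}$. We have $n_1\sim k/2$ and $n'=n-n_1+o(k)$. We may assume that $n_1/n\to x\in[0,1/2]$ and $g_1/n_1\to\theta_1$.

If $x>0$, then (T2) and the concavity of $f$ give $\varrho\le(1-x)^{2g}e^{o(n)}$. If $x=0$, then (T3) and (T1) give
\[\tau(n',g-g_1)\le(n')^{-2g_1}\tau(n'+2g_1,g)=n^{-2g_1}\Lambda^{n_1-2g_1}e^{o(k)}\tau(n,g).\]
Applying (T2) to $\tau(n_1,g_1)$, we get
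\[\varrho\le\Big(\frac{n_1}{\Lambda n}\Big)^{2g_1}\exp\big(n_1(f(\theta_1)+\log\Lambda+o(1))\big).\]
This is superexponentially small in $k$ if $\theta_1>0$, and at most $e^{-(\mu-o(1))k/2}$ if $\theta_1=0$. Every case contradicts the choice of the counterexamples, which proves \eqref{eq_B2}.

\paragraph{Pockets of bounded size}
Fix $k$. By (T1) and (T3), the terms of \eqref{eq_B} with $g_1\ge1$ or $s_1-1+r\ge1$ are $O(1/n)$. The others converge. Thus $B_n(k)$ has a limit $B(k)\le e^{-(\mu-\eta)k/2}$, which depends on the sequence $g_n$ only through $\theta$.

Call a pocket \emph{simple} if $s_1=1$ and $r=0$, which means that its boundary is one simple cycle. There are $O_\P(1)$ non-simple pockets with $k$ faces. Let $P_k$ count the simple ones.

When a simple pocket is replaced by a cone, each simple pocket with $k$ faces that is disjoint from it remains a simple pocket of $T_2$. So, to count ordered $q$-tuples of disjoint such pockets, we may repeat the encoding above, weighting $T_2$ by its number of $(q-1)$-tuples. Since $g_2/n_2\to\theta$, induction on $q$ bounds the expected number of $q$-tuples by $(B(k)^q+o(1))n^q$. As $\bT^*$ is cubic, only $O(n^{q-1})$ tuples are not disjoint. Hence $\limsup\E(P_k/n)^q\le B(k)^q$ for every $q$. It follows that whp there are at most $2ne^{-(\mu-\eta)k/2}$ pockets with $k$ faces.

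\paragraph{Concluding the proof}
Decrease $\delta$ so that $\sum_{k\ge1/\delta}2ke^{-\eta k/2}\le1/20$. By \eqref{eq_B2}, whp no pocket has more than $\log^2n$ faces. If $k_n\to\infty$, the second assertion of the lemma follows from \eqref{eq_B2} and Markov's inequality.

If $k_n$ is bounded, apply the preceding paragraph to the sizes $k\le k_0$, and Markov's inequality to the sizes $k>k_0$. Letting $k_0\to\infty$ shows that whp the pockets with at least $k_n$ faces cover at most $\frac n{10}e^{-(\mu-2\eta)k_n/2}$ faces. The case $k_n=1$ also gives the first assertion.\qed

\section{Dependencies between the parameters}

The constants $\delta_0$ and $\alpha_0$ are universal. In Section~\ref{sec_trim} the order of choice is $\eta\to\zeta\to D\to\alpha\to\Gamma\to C_\eta$. None of these depends on the bound assumed for $\lambda$. In Section~\ref{sec_tri} the order is $(\theta,\eta)\to(\delta,j,L_0)\to\eps_0$. Lemma~\ref{lem_c} and Proposition~\ref{prop_few} rely only on Section~\ref{sec_def}. Lemma~\ref{lem_branches} uses Lemma~\ref{lem_c}, and Propositions~\ref{prop_trees} and~\ref{prop_trim} use all three.

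\end{document}
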